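\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\def\eps{\varepsilon}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cC{{\cal C}}\def\cP{{\cal P}}
\def\Hom{{\rm Hom}}
\def\FF{{\mathbb F}}

\begin{document}
\title{Counting configurations in dense linear triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy proved that every large linear triple system of
positive density contains every $s$-configuration. For extended
$s$-configurations they obtained a Ramsey theorem only. Solymosi later proved the
density statement for one of these, the wicket.

We prove it for all extended $s$-configurations, and for a larger class built from
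forests with rainbow components. The number of copies we obtain has the largest
possible order of magnitude. We also determine exactly which colored forests are
forced among those with two colors, those with at most five edges, and the trees
of diameter at most four.

Two constructions show where counting results of this kind end. The first gives a
$3$-colored forest for which counting fails, although it holds for both of its
components. The second gives linear triple systems with $\Omega(n^2)$ triples and
only $o(n^3)$ sets of four triples on seven points. Thus the counting version of
the $(7,4)$-conjecture of Brown, Erd\H{o}s and S\'os is false.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an-type problems}

A triple system is {\em linear} if no pair of points lies in two of its triples.
Much of the work on dense linear triple systems is motivated by the following
problem.

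\begin{conjecture}[Brown, Erd\H{o}s and S\'os \cite{BES}]\label{bes}
Fix $k\ge3$ and $\delta>0$. For large $n$, every linear triple system with $n$
points and $\delta n^2$ triples has $k$ triples on at most $k+3$ points.
\end{conjecture}

Only the case $k=3$ is known, by the theorem of Ruzsa and Szemer\'edi \cite{RS}.
Versions allowing more points are proved in \cite{SS,SoSo,CGLS}, and the
conjecture holds when $\delta$ is large enough, see \cite{GiSo}. Gy\'arf\'as and
S\'ark\"ozy \cite{GS} studied the related question of which {\em individual}
configurations are forced by positive density.

By a {\em pattern} we mean a properly edge-colored forest, possibly with isolated
vertices. A path is denoted by the word of its colors. A pattern $H$ defines a
linear triple system $\cC(H)$: take a new point for each color, and add it to all
edges of that color. Throughout, $k$ is the number of colors of $H$ and $m$ is the
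number of its components. Then $\cC(H)$ has $k+m$ more points than triples.

An {\em $s$-pattern} is a pattern with color classes $M^1,\dots,M^s$ in which
every edge of $M^i$ has an end missed by all $M^j$ with $j>i$. Joining two of its
components by an edge of a new color gives an {\em extended $s$-pattern}. The
corresponding systems $\cC(H)$ are the {\em $s$-configurations} and the {\em
extended $s$-configurations}. The main theorem of \cite{GS} says that positive
density forces every $s$-configuration. The extended case was left open, the
first example being the {\em wicket} $\cC(abcab)$. After partial progress by
S\'ark\"ozy \cite{Sa}, Solymosi \cite{So} proved that the wicket is forced, by
finding it inside two larger configurations. We know of no earlier result that
covers extended $s$-configurations in general.

We work with the following class. A tree is {\em rainbow} if its edges have
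distinct colors.

\begin{definition}
Let $F_0$ be a pattern whose components are rainbow; different components may
share colors in any way. For $i=1,\dots,r$ obtain $F_i$ by choosing some vertices
of $F_{i-1}$ and attaching to each of them a pendant edge of a new color $a_i$. We
call $F=F_r$ a {\em layered forest}. For $v\in V(F)$ let $J(v)$ be the set of
colors on the path from $v$ to $F_0$.

A {\em linked pattern} is a forest obtained from a layered forest by adding edges,
called {\em links}, each with a new color of its own. A link $uv$ is {\em skew} if
$|J(u)\triangle J(v)|\ge2$.
\end{definition}

\begin{theorem}\label{main}
Let $H$ be a linked pattern with at most one skew link. For every $\delta>0$ there
are $\gamma>0$ and $n_0$ such that every linear triple system with $n\ge n_0$
points and at least $\delta n^2$ triples contains at least $\gamma n^{k+m}$ copies
of $\cC(H)$.
\end{theorem}

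No linear triple system on $n$ points has more than $n^{k+m}$ copies of $\cC(H)$,
so the exponent is best possible. Every $s$-pattern is a layered forest: let $F_0$
consist of $M^s$ and suitable isolated vertices, and add $M^{s-1},\dots,M^1$ in
this order. An extended $s$-pattern has just one link. Hence we obtain the
statement missing from \cite{GS}.

\begin{corollary}\label{ext}
For every extended $s$-configuration $C$, a linear triple system on $n$ points
without a copy of $C$ has $o(n^2)$ triples.
\end{corollary}

Theorem \ref{main} goes well beyond this. If $r\le1$ then no link is skew, so any
number of links is allowed. For example, we may take any rainbow paths on a common
set of colors and concatenate them with a fresh color between consecutive ones, as
in $ab\,c\,ab\,d\,ab\,e\,ab$. Such a path can repeat a color arbitrarily often,
while a path in an extended $s$-pattern uses each color at most four times.

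As in \cite{GS}, the result comes from a theorem on colored graphs. A {\em
homomorphism} from $H$ to a properly colored graph $G$ maps vertices to vertices
and colors to colors, so that each edge goes to an edge of the assigned color. It
is a {\em copy} if it is injective on vertices and on colors. We call $H$ {\em
abundant} if for all $\delta,c>0$ there is a $\gamma>0$ with the following
property: for large $n$, every graph with $n$ vertices and at least $\delta n^2$
edges, properly colored with at most $cn$ colors, contains at least
$\gamma n^{k+m}$ copies of $H$.

\begin{theorem}\label{pattern}
Every linked pattern with at most one skew link is abundant.
\end{theorem}

The question of which patterns are forced was raised in \cite{GS}, where it is
noted that $abab$ is not: color the pair $xy$ of elements of $\FF_2^q$ by $x+y$.
In several classes this is the only obstruction.

\begin{theorem}\label{small}
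Suppose that the pattern $H$ has at most two colors, or has at most five edges, or
has no path with four edges, or is a tree of diameter at most four. Then $H$ is
abundant if and only if it contains no two-colored path with four edges.
\end{theorem}

In particular, every proper coloring of a forest is forced if and only if the
forest has no path with four edges.

Call a pattern {\em conflict-free} if every path in it has a color that occurs on
the path exactly once. All the abundant patterns above are conflict-free, and one
would like to prove that every conflict-free pattern is abundant. This is false.
Take four disjoint $aba$ paths. Join an inner vertex of the first to an inner
vertex of the second, and an inner vertex of the third to an end of the fourth,
both by edges of color $c$. Call the resulting pattern $H^*$. It is conflict-free,
with $k+m=5$.

\begin{proposition}\label{shared}
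For infinitely many $n$ there is a graph with $n$ vertices and $n^2/16$ edges,
properly colored with at most $n$ colors, that has only $O(n^5/\log n)$ copies of
$H^*$.
\end{proposition}

Both components of $H^*$ are abundant by Theorem \ref{pattern}, and $H^*$ itself
becomes abundant if its two $c$-edges get different colors. So the requirement
that links have distinct colors cannot be dropped.

Counting also fails for Conjecture \ref{bes}. For $k=3$ the triangle removal lemma
supplies $\Omega(n^3)$ configurations. For $k=4$ the natural order of magnitude is
again $n^3$, but it need not be attained.

\begin{proposition}\label{seven}
There are absolute constants $\delta,c>0$ such that for every large $n$ some
linear triple system with $n$ points and at least $\delta n^2$ triples has at most
$n^3e^{-c\sqrt{\log n}}$ sets of four triples spanning at most seven points.
\end{proposition}

These propositions concern the number of copies, not their existence. We do not
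decide Conjecture \ref{bes}, nor whether positive density forces one copy of
$H^*$. We also do not know whether Theorem \ref{pattern} holds with several skew
links.

\subsection{Ramsey theory on Steiner triples}

Following \cite{GGY}, a configuration is {\em $t$-Ramsey} if it appears in one
color whenever the blocks of a sufficiently large Steiner triple system are
colored with $t$ colors. Extended $s$-configurations were shown to be $t$-Ramsey
in \cite{GS}, and this now also follows from Corollary \ref{ext}. In the Ramsey
setting we need no restriction on the links.

\begin{theorem}\label{ramsey}
For every linked pattern $H$ and every $t\ge1$, the configuration $\cC(H)$ is
$t$-Ramsey.
\end{theorem}

Removing pendant color classes one at a time is the method of \cite{SS,GS}. What
we add is a way to carry the links through this induction, as weights on pairs of
vertices. We use the measure-theoretic approach to regularity of Elek and Szegedy
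\cite{ES} and Tao \cite{Tao}, and so obtain no explicit constants.

Section 2 contains the tools. Theorems \ref{main} and \ref{pattern} are proved in
Section 3, Theorems \ref{ramsey} and \ref{small} in Section 4, and the two
propositions in Section 5.

\section{Tools}

A homomorphism from $H$ is determined by the images of the $k$ colors and of one
vertex, the {\em root}, in each of the $m$ components.

\begin{lemma}\label{degen}
Linked patterns are conflict-free. If $H$ is conflict-free and $G$ has $O(N)$
vertices and colors, then all but $O(N^{k+m-1})$ homomorphisms from $H$ to $G$ are
copies.
\end{lemma}

\begin{proof}
If a path contains a link, use the color of that link. Otherwise let $i$ be least
such that the path has an edge in $F_i$. Its edges in $F_i$ form a subpath, which
is rainbow if $i=0$ and is a single edge if $i>0$. The colors of this subpath do
not occur on the rest of the path.

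Identifying two colors, or two vertices in different components, removes one of
the $k+m$ parameters. Suppose that $u,v$ lie in one component and have the same
image. Let $e$ be an edge whose color occurs only once on the path from $u$ to
$v$. The image of $u$ and the images of the other colors determine the images of
both ends of $e$, and hence the image of its color. Again one parameter is lost.
\end{proof}

Consider a sequence of properly colored bipartite graphs with vertex classes
$X_n,Y_n$ and color sets $Z_n$, all of size at most $N_n\to\infty$. Take the
ultraproduct $G$ along a non-principal ultrafilter. It has classes $X,Y$, color
set $Z$ and edge set $E\subset X\times Y$. We call $G$ a {\em limit graph}.

An {\em internal} subset of a product of $d$ of the sets $X,Y,Z$ is an
ultraproduct $A$ of finite subsets $A_n$. Put $\mu(A)=\lim|A_n|/N_n^d$. This
extends to a measure, the Loeb measure, on the $\sigma$-algebra generated by the
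internal sets. All integrals are taken with respect to it. We use three standard
facts, see \cite{ES}.
\begin{itemize}
\item Fubini's theorem holds for bounded measurable functions on products.
\item Every set of positive measure contains an internal set of positive measure.
\item An internal injection between subsets of two products with the same number
of factors preserves measure.
\end{itemize}

A measurable function of two variables need not be measurable for the product of
the two $\sigma$-algebras. A function with values in $[0,1]$ that is measurable
for this product will be called a {\em kernel}. Each kernel is measurable for the
product of two countably generated sub-$\sigma$-algebras. If $f$ is a measurable
function of two variables with values in $[0,1]$, let the kernel $\bar f$ be its
conditional expectation on the product $\sigma$-algebra. Then
\begin{equation}\label{proj}
\int fK=\int\bar fK\quad\mbox{for every kernel }K.
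\end{equation}
Taking for $K$ the indicator of $\{\bar f=0\}$ shows that $\bar f>0$ almost
everywhere on $\{f>0\}$. We write $W=\overline{1_E}$.

For $z\in Z$ let $X_z\subset X$ and $Y_z\subset Y$ be the sets of vertices met by
the color $z$, and put $V_z=X_z\cup Y_z$. Let $\sigma_z$ be the involution of
$V_z$ that exchanges the ends of each edge of color $z$. It preserves measure. An
edge $xy$ of color $z$ is determined by any two of $x,y,z$, so we may integrate
over the edges using any two of these variables.

\begin{definition}
A kernel $K$ on $X\times Y$ {\em covers} $G$ if $K>0$ on almost every edge. A
kernel $D$ on $A\times A$ is {\em thick} if $\int_{B\times B}D>0$ for every
$B\subset A$ of positive measure.
\end{definition}

For instance, $W$ covers $G$. The next lemma is a form of the induced matching
lemma. It turns covering kernels into thick ones.

\begin{lemma}\label{tothick}
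If $K$ covers $G$, then almost every color $z$ has the following property. For
every $\ell\ge2$ and every $B\subset X_z$ of positive measure, the set of
$(x_1,\dots,x_\ell)\in B^\ell$ with $K(x_i,\sigma_zx_j)>0$ for all $i\ne j$ has
positive measure. In particular, the kernels $K(x,\sigma_zx')$ on $X_z\times X_z$
and $K(\sigma_zy,y')$ on $Y_z\times Y_z$ are thick.
\end{lemma}

\begin{proof}
Choose successively finer finite measurable partitions $\cP_1,\cP_2,\dots$ of $Y$
such that, in the product $\sigma$-algebra for which $K$ is measurable, the second
factor may be taken to be the one they generate. Let $f$ be the indicator of
$\{K=0\}$, and let $f_j(x,y)$ be the average of $f(x,\cdot)$ over the class of $y$
in $\cP_j$. By martingale convergence $f_j\to f$ in $L^1$. Since $f$ vanishes on
almost every edge, $\int_Ef_j\to0$.

The sets $C_z=\sigma_z(C\cap Y_z)$ with $C\in\cP_j$ partition $X_z$. Let
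$\lambda_{z,j}$ be the measure on $X_z^\ell$ with density $\mu(C_z)^{1-\ell}$ on
each non-null $C_z^\ell$ and density zero elsewhere. It is symmetric in the
coordinates. The measure it gives to $\{K(x_1,\sigma_zx_2)=0\}$ is
$$\eta_j(z)=\sum_C\frac1{\mu(C_z)}\int_{C_z\times(C\cap Y_z)}f,$$
which does not depend on $\ell$. Fix $\eps>0$. The classes with
$\mu(C_z)<\eps\mu(C)$ contribute at most $\eps$ to this sum. The others contribute
at most $\eps^{-1}\int_{X_z}f_j(x,\sigma_zx)\,dx$. Hence
$$\int\eta_j(z)\,dz\le\eps+\eps^{-1}\int_Ef_j .$$
So $\eta_j\to0$ in $L^1$, and along a subsequence $\eta_j(z)\to0$ for almost every
$z$. Fix such a $z$. By convexity and $\mu(X_z)\le1$,
$$\lambda_{z,j}(B^\ell)=\sum_C\mu(C_z)
\Big(\frac{\mu(B\cap C_z)}{\mu(C_z)}\Big)^\ell\ge\mu(B)^\ell .$$
The tuples violating one of the required inequalities have
$\lambda_{z,j}$-measure at most $\ell^2\eta_j(z)$, which is less than
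$\mu(B)^\ell$ for a suitable $j$. As $\lambda_{z,j}$ is absolutely continuous with
respect to $\mu$, the first assertion follows. The second is the case $\ell=2$,
transported by $\sigma_z$ for $Y_z$.
\end{proof}

We will twice use the following observation. If a pseudometric on a measure space
is separable and has measurable balls, then almost every point has the property
that all balls around it have positive measure.

The next lemma goes in the opposite direction to Lemma \ref{tothick}.

\begin{lemma}\label{tocover}
Suppose that $\mu(E)>0$, that $K$ covers $G$, and that $D$ is thick on
$X\times X$. Then for a set of colors $z$ of positive measure, the edges $xy$ with
$$x\in X_z,\quad y\in Y_z,\quad K(\sigma_zy,\sigma_zx)>0,\quad D(x,\sigma_zy)>0$$
form a set of positive measure.
\end{lemma}

\begin{proof}
We show that
$$I=\int_Z\int_{X_z\times Y_z}1_E(x,y)K(\sigma_zy,\sigma_zx)D(x,\sigma_zy)
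\,dx\,dy\,dz$$
is positive. For fixed $z$ we may replace $1_E$ by $W$, using (\ref{proj}).
Substituting $y=\sigma_zx'$ gives $I=\int_{X\times X}D\Psi$, where
$$\Psi(x,x')=\int_{\{z:\,x,x'\in X_z\}}W(x,\sigma_zx')K(x',\sigma_zx)\,dz .$$
Put $h(x,z)=K(x,\sigma_zx)$ if $x\in X_z$ and $h(x,z)=0$ otherwise. Define
\begin{align*}
\Psi_1(x,x')&=\int_{\{z:\,x'\in X_z\}}W(x,\sigma_zx')h(x,z)\,dz,\\
\Psi_2(x,x')&=\int_{\{z:\,x'\in X_z\}}W(x,\sigma_zx')\bar h(x,z)\,dz .
\end{align*}
For every measurable $A\subset X$ we have
\begin{equation}\label{swap}
\int_{A\times A}D\Psi_1=\int_{A\times A}D\Psi_2 .
\end{equation}
Indeed, return to the variable $y=\sigma_zx'$ and fix $y$. The factor multiplying
$h(x,z)$ is then $1_A(x)1_A(\sigma_zy)D(x,\sigma_zy)W(x,y)$, read as zero if
$y\notin Y_z$. This is a kernel in $(x,z)$, so (\ref{proj}) applies.

Consider the pseudometric
\begin{align*}
d(x,x')={}&\|K(x,\cdot)-K(x',\cdot)\|_1+\|W(x,\cdot)-W(x',\cdot)\|_1\\
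&+\|\bar h(x,\cdot)-\bar h(x',\cdot)\|_1 .
\end{align*}
It is separable and has measurable balls, because $K,W,\bar h$ are kernels. The
maps $z\mapsto\sigma_zx$ and $z\mapsto\sigma_zx'$ are measure-preserving
injections, so
\begin{equation}\label{close}
|\Psi(x,x')-\Psi_1(x,x')|+|\Psi_2(x,x')-\Psi_2(x',x')|\le d(x,x').
\end{equation}
Both $W$ and $\bar h$ are positive on almost every edge, so
$\int\Psi_2(x,x)\,dx>0$. Therefore there are $\eta>0$ and a set $A$ of positive
measure such that $\Psi_2(x,x)\ge\eta$ on $A$ and $d\le\eta/2$ on $A\times A$. Now
(\ref{swap}), (\ref{close}) and thickness give
$$I\ge\int_{A\times A}D\Psi\ge\frac\eta2\int_{A\times A}D>0.\qedhere$$
\end{proof}

To handle rainbow components we need a separable model of the matchings. Put
$V=X\cup Y$. Let $P_zf=f\circ\sigma_z$ on $V_z$ and $P_zf=0$ elsewhere. This is a
self-adjoint contraction of $L^2(V)$.

\begin{lemma}\label{separable}
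Given finitely many kernels on products of $X$ and $Y$, there is a countable
algebra $\cA$ of measurable subsets of $V$, containing $X$, with the following
properties. Let $\cB$ be the $\sigma$-algebra it generates, let $\Pi$ be
conditional expectation on $\cB$, and put $\Gamma_z=\Pi P_z$. Then the given
kernels are $\cB\otimes\cB$-measurable. Moreover, for every bounded measurable $g$
and every bounded $\cB$-measurable $f$,
$$\langle g,P_zf\rangle=\langle g,\Gamma_zf\rangle\quad\mbox{for almost every }z.$$
\end{lemma}

\begin{proof}
Start with a countable algebra $\cA_0$ that contains $X$ and makes the kernels
measurable. For $B\subset V$ put $h_B(v,z)=P_z1_B(v)$. Given $\cA_i$, choose a
countable algebra $\cA_{i+1}\supset\cA_i$ such that, for all $B\in\cA_i$, the
first factor of the product $\sigma$-algebra for $\bar h_B$ may be taken to be
generated by $\cA_{i+1}$. Let $\cA=\bigcup_i\cA_i$.

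For $B\in\cA$ and bounded measurable $\theta$ on $Z$, (\ref{proj}) gives
$$\int\theta(z)\langle g-\Pi g,P_z1_B\rangle\,dz
=\int\theta(z)\langle g-\Pi g,\bar h_B(\cdot,z)\rangle\,dz=0 .$$
So for almost every $z$ we have $\langle g-\Pi g,P_z1_B\rangle=0$ for all
$B\in\cA$. By approximation the same holds with $f$ in place of $1_B$. Finally,
$\langle\Pi g,P_zf\rangle=\langle g,\Gamma_zf\rangle$.
\end{proof}

Our last tool, needed only for Theorem \ref{small}, is the removal lemma for
$3$-uniform hypergraphs.

\begin{lemma}[\cite{NR,Go}]\label{removal}
For every $q\ge4$ and $\eps>0$ there is a $\gamma>0$ such that the following holds
for large $n$. If a $3$-uniform hypergraph on $n$ vertices has fewer than
$\gamma n^q$ cliques of order $q$, then all of them can be destroyed by deleting
at most $\eps n^3$ edges.
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{pattern}}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{pattern}]
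Form the graph of pairs covered by the triples, and color each pair by the third
point of its triple. This graph has at least $3\delta n^2$ edges and is properly
colored with at most $n$ colors. So it contains $\Omega(n^{k+m})$ copies of $H$.
Only $O(n^{k+m-1})$ of them send a color and a vertex to the same point, as we see
by taking that vertex as a root. Each of the others gives a labeled copy of
$\cC(H)$.
\end{proof}

For the induction we need a weighted statement. Assign to each vertex of a pattern
$F$ a {\em side}, $X$ or $Y$, with adjacent vertices on different sides. Let
$\Hom(F,G)$ be the internal set of homomorphisms into a limit graph $G$ that
respect the sides. We give it a measure by recording the images of the colors and
the roots. This measure does not depend on the choice of roots.

Let $F$ be layered. Call a pair $uv$ of its vertices {\em tame} if either its
sides differ and $|J(u)\triangle J(v)|\le1$, or its sides agree and $J(u)=J(v)$.

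\begin{lemma}\label{weighted}
Let $G$ be a limit graph with $\mu(E)>0$, and let $F$ be a layered forest with
sides. Let $L$ be a set of pairs of vertices, each joining two components of $F$,
such that $F+L$ is a forest and at most one pair in $L$ is not tame. For each
$uv\in L$ let $K_{uv}$ be a kernel on the product of the sides of $u$ and $v$.
Assume that $K_{uv}$ covers $G$ if these sides differ, and is thick if they agree.
Then
$$\int_{\Hom(F,G)}\ \prod_{uv\in L}K_{uv}(\varphi(u),\varphi(v))\,d\varphi>0 .$$
\end{lemma}

\begin{proof}
We use induction on the number $r$ of layers.

\medskip\noindent
{\bf The case $r=0$.} Now every component of $F$ is rainbow. Apply Lemma
\ref{separable} to the kernels $K_{uv}$, and root each tree of $F+L$. Given images
${\bf z}=(z_j)$ for the colors of $F$, define functions $g_v:V\to[0,1]$, starting
from the leaves, by
\begin{equation}\label{rec}
g_v=1_{{\rm side}(v)}\prod_{w\ {\rm child\ of}\ v}O_{vw}\,g_w .
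\end{equation}
Here $O_{vw}=P_{z_j}$ if $vw$ is an edge of color $j$, and $O_{vw}$ is the
integral operator with kernel $K_{vw}$ if $vw\in L$. Let $p({\bf z})$ be the
product of $\int g_v$ over the roots $v$. We must show that
$\int p({\bf z})\,d{\bf z}>0$. Define $q({\bf z})$ in the same way, with
$\Gamma_{z_j}$ in place of $P_{z_j}$.

Enumerate $\cA$ as $B_1,B_2,\dots$ and put
$$d(z,z')=\sum_i2^{-i}\|(\Gamma_z-\Gamma_{z'})1_{B_i}\|_2 .$$
The space $L^2(\cB)$ is separable, and $z\mapsto\langle f,\Gamma_z1_{B_i}\rangle$
is measurable for all $f\in L^2(\cB)$. Hence $d$ is separable and has measurable
balls. Convergence in $d$ is strong convergence of the contractions $\Gamma_z$ on
$L^2(\cB)$. Since all functions in (\ref{rec}) take values in $[0,1]$, it follows
that $q$ is continuous with respect to $d$, and in particular measurable.

\medskip\noindent
{\em Step 1: $p=q$ almost everywhere.} First consider a single rooted rainbow tree
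$R$, and insert a bounded $\cB$-measurable weight $f_v$ as an extra factor in
(\ref{rec}) at every vertex. We claim that for almost every tuple of colors the
two resulting counts agree for all choices of weights.

Both counts are multilinear in the weights and continuous under bounded $L^2$
convergence. So it suffices to consider indicators of members of $\cA$. There are
countably many choices of these, so we may fix one. We use induction on the number
of edges, the case of no edges being trivial. Let $w$ be a leaf other than the
root, joined to $v$ by an edge whose color is mapped to $z$. The first count has
the form $\langle g,P_zf_w\rangle$, and $g$ does not depend on $z$ because $R$ is
rainbow. For fixed values of the other colors, this equals
$\langle g,\Gamma_zf_w\rangle$ for almost every $z$, by Lemma \ref{separable}. The
last expression is the first count for $R-w$, with $f_v$ replaced by the
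$\cB$-measurable weight $f_v\Gamma_zf_w$. The induction hypothesis, which holds
for all weights at once, and Fubini's theorem prove the claim.

Now fix ${\bf z}$ for which the claim holds in every component of $F$, and work
upwards from the leaves of $F+L$. If $vw\in L$ and $w$ is a child of $v$, then
$$O_{vw}g_w(x)=\langle K_{vw}(x,\cdot),g_w\rangle .$$
For each $x$ this is a count of the component of $w$ with $\cB$-measurable
weights, so it is the same in both versions. As a function of $x$ it is
$\cB$-measurable, so it serves as a weight at $v$. On reaching the roots we get
$p({\bf z})=q({\bf z})$.

\medskip\noindent
{\em Step 2: $q$ is positive near the diagonal.} Choose a color $z$ such that
$\mu(V_z)>0$, the conclusion of Lemma \ref{tothick} holds for all the covering
kernels $K_{uv}$, and every $d$-ball around $z$ has positive measure. By
continuity and Step 1, it is enough to show that $q(z,\dots,z)>0$.

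Put $S=\{\Pi1_{V_z}>0\}$. Then $V_z\subset S$ up to a null set, and every
$\cB$-measurable subset of $S$ of positive measure meets $V_z$ in positive
measure. We show, starting from the leaves, that the functions $g_v$ defining
$q(z,\dots,z)$ are positive almost everywhere on $S\cap{\rm side}(v)$.

Suppose that this holds for a child $w$ of $v$, but that the zero set $A$ of
$O_{vw}g_w$ in $S\cap{\rm side}(v)$ has positive measure. Then $A$ is
$\cB$-measurable, so $A'=A\cap V_z$ has positive measure. There are three cases.
\begin{itemize}
\item If $vw$ is an edge of $F$, then
$\int_A\Gamma_zg_w=\int_{A'}g_w\circ\sigma_z>0$.
\item If $vw\in L$ has different sides, then $K_{vw}$ has positive integral over
$A'\times\sigma_zA'$ by Lemma \ref{tothick}, and $g_w>0$ almost everywhere on
$\sigma_zA'$.
\item If $vw\in L$ has equal sides, then $K_{vw}$ has positive integral over
$A'\times A'$ by thickness, and $g_w>0$ almost everywhere on $A'$.
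\end{itemize}
In each case $\int_AO_{vw}g_w>0$, a contradiction. This finishes the case $r=0$.

\medskip\noindent
{\bf The induction step.} Put $F'=F_{r-1}$. Say that a vertex $u$ of $F$ {\em
moves} if $u\notin V(F')$. In this case let $u'$ be its neighbor in $F'$, and
otherwise let $u'=u$. The pairs $u'v'$ with $uv\in L$ again form a forest together
with $F'$. A vertex that moves changes its side and loses $a_r$ from its set $J$.
Hence tame pairs remain tame.

For a color $z$, give $u'v'$ the kernel obtained from $K_{uv}$ by applying
$\sigma_z$ to each argument whose vertex moves, with both arguments restricted to
$V_z$. Every homomorphism of $F'$ into the graph induced by $V_z$ extends to a
homomorphism of $F$ that sends $a_r$ to $z$ and has the same weight. By Fubini's
theorem and induction, it suffices to find, for a set of colors $z$ of positive
measure, an internal subgraph $G_z$ with classes $X_z,Y_z$ and an edge set of
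positive measure, for which the new kernels are covering or thick as required.
There are five kinds of pairs $uv\in L$.
\begin{enumerate}
\item The sides agree, and both ends move or neither does. The new kernel is
thick, since $\sigma_z$ preserves measure.
\item The sides differ and exactly one end moves. The new kernel is thick for
almost every $z$, by Lemma \ref{tothick}.
\item The sides differ and neither end moves. The new kernel covers every
subgraph.
\item The sides differ and both ends move. Writing $K_{uv}$ as a kernel on
$X\times Y$, the new kernel is $K_{uv}(\sigma_zy,\sigma_zx)$.
\item The sides agree and exactly one end moves. Such a pair is not tame, so there
is at most one. By symmetry assume that its side is $X$. The new kernel is
$D(x,\sigma_zy)$, where $D$ is $K_{uv}$ or its transpose, and $D$ is thick.
\end{enumerate}
Let $K$ be the product of the kernels of the fourth kind; it covers $G$. Take
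$D=1$ if there is no pair of the fifth kind. For a set of colors $z$ of positive
measure, Lemma \ref{tocover} provides a set of edges in $X_z\times Y_z$, of
positive measure, on which all new kernels of the last two kinds are positive. Let
the edge set of $G_z$ be an internal subset of it of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern}]
Suppose that $H$ is not abundant. Then for some $\delta,c>0$ there is a sequence
of graphs as in the definition, with $n\to\infty$ and $o(n^{k+m})$ copies of $H$.
Pass to bipartite subgraphs with at least half of the edges, put
$N_n=\lceil\max(1,c)n\rceil$, and form the limit graph $G$. Then $\mu(E)>0$. Fix
sides for $H$. By Lemma \ref{degen}, $\Hom(H,G)$ has measure zero.

Write $H=F+L$, where $F$ is layered and $L$ is the set of links, each written as
$uv$ with $u$ on side $X$. The image of the color of a link is determined by the
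images of its ends. Deleting a link removes one color and adds one component.
Therefore
$$\mu(\Hom(H,G))=\int_{\Hom(F,G)}\prod_{uv\in L}1_E(\varphi(u),\varphi(v))
\,d\varphi .$$
We replace the factors $1_E$ by $W$ one at a time. For the link $uv$, take $u$ and
$v$ as the roots of their components in $F$, and fix the colors and all other
roots. No other link joins these two components. So the rest of the integrand is a
function of $\varphi(u)$ times a function of $\varphi(v)$, and (\ref{proj})
applies. We obtain
\begin{equation}\label{count}
\mu(\Hom(H,G))=\int_{\Hom(F,G)}\prod_{uv\in L}W(\varphi(u),\varphi(v))\,d\varphi .
\end{equation}
Links that are not skew are tame, and $W$ covers $G$. By Lemma \ref{weighted} the
right-hand side is positive, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{ramsey} and \ref{small}}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Suppose that there are arbitrarily large $t$-colored Steiner triple systems with
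no monochromatic $\cC(H)$. Split the points of each into two almost equal parts.
Color the complete bipartite graph between the parts properly, giving each pair
the third point of its block, and form the limit graph. Each edge also inherits
one of the $t$ colors of the blocks, which we call its {\em shade}.

Choose internal sets $A\subset X$ and $B\subset Y$ of positive measure so that the
number of shades having positive measure in $A\times B$ is least. Let red be one
of these shades, and let $G$ be the red graph with classes $A,B$. By minimality,
red has positive measure in $A'\times B'$ whenever $A'\subset A$ and $B'\subset B$
have positive measure. (Passing to a dense color in this way follows the idea of
the Ramsey argument in \cite{GS}.) So the kernel $W$ of $G$ satisfies
$\int_{B'}W(x,y)\,dy>0$ for almost every $x\in A$, whenever $\mu(B')>0$. The same
holds with $A$ and $B$ exchanged.

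Write $H=F+L$ as before. By Lemma \ref{weighted} with no pairs, $\Hom(F,G)$ has
positive measure. Hence, for a set of color tuples of positive measure, every
component of $F$ has a set of root images of positive measure. Fix such a tuple
and integrate out the components in (\ref{count}) one at a time, starting from the
leaves of the forest that the links form on them. Each integration contributes a
factor that is positive almost everywhere, by the preceding paragraph. Thus
$\mu(\Hom(H,G))>0$. By Lemma \ref{degen} and the argument for Theorem \ref{main},
one of the Steiner systems contains a red $\cC(H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The coloring of $\FF_2^q$ in the introduction shows that the condition is
necessary. Assume that $H$ has no two-colored path with four edges. If $H$ has at
most two colors, then it has no path with four edges at all. So three cases
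remain. We may assume $k\ge2$, by Theorem \ref{pattern}.

\medskip\noindent
{\bf Case 1:} $H$ has at most five edges. At most two colors are repeated, so we
can choose colors $a,b$ such that every other color occurs once. Regard the edges
of the other colors as links. Paths $aba$ and $bab$ would have to be disjoint, and
so would need six edges. Hence we may assume that $bab$ does not occur. Then every
$a$-edge has an end that meets no $b$-edge. The $a$-edges form a single layer over
the $b$-edges and some isolated vertices. No link is skew, and Theorem
\ref{pattern} applies.

\medskip\noindent
In the other two cases all paths have at most four edges, so $H$ is conflict-free.
By Lemma \ref{degen} it suffices to count homomorphisms. We may assume that $G$ is
bipartite, with classes $X,Y$ and color set $Z$ of size at most $N$, and with at
least $\delta N^2$ edges.

\medskip\noindent
{\bf Case 2:} $H$ has no path with four edges. We apply the removal lemma to a
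family of degenerate cliques, as in the second proof in \cite{So}; see also
\cite{SoSo,CGLS}. Take disjoint copies $X_1,Y_1,\dots,X_k,Y_k$ of $X$ and $Y$, and
define a $3$-uniform hypergraph on their union. Every triple whose vertices have
three different indices is an edge. A triple $\{x_j,y_j,v\}$ with $x_j\in X_j$,
$y_j\in Y_j$ and $v$ of another index is an edge if $x_jy_j$ is an edge of $G$ and
its color appears at $v$. There are no other edges.

A clique of order $2k$ has one vertex in each class. Any $k$ edges $x_jy_j$ of $G$
of the same color give such a clique. By convexity there are at least
$\delta^kN^{k+1}$ of these special cliques, and each triple lies in at most
$N^{k-2}$ of them. So at least $\delta^kN^3$ triples must be deleted to destroy
them all. By Lemma \ref{removal} there are at least $\gamma N^{2k}$ cliques, for
some $\gamma=\gamma(\delta,k)>0$.

For ${\bf z}\in Z^k$ let $c_j({\bf z})\le N$ be the number of edges of color $z_j$
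both of whose ends meet all the colors $z_1,\dots,z_k$. The number of cliques is
$\sum_{\bf z}\prod_jc_j({\bf z})$. Hence for at least $\gamma N^k/2$ tuples
${\bf z}$ all $c_j({\bf z})$ are at least $\gamma N/2$. Each nontrivial component
of $H$ has an edge that meets all its other edges. If this edge has color $j$,
then the component has at least $c_j({\bf z})$ homomorphisms with the colors
${\bf z}$. Isolated vertices have at least as many. Altogether there are at least
$(\gamma/2)^{m+1}N^{k+m}$ homomorphisms.

\medskip\noindent
{\bf Case 3:} $H$ is a tree of diameter at most four. Let $v_0$ be within distance
two of all vertices. Adding leaves at $v_0$, we may assume that $v_0$ has a
neighbor $v_j$ in each color $j=1,\dots,k$. Write $i\to j$ if $v_i$ has a further
edge of color $j$. By assumption, $i\to j$ and $j\to i$ never both hold.

Pass to a limit graph $G$ with $\mu(E)>0$, and give $v_0$ the side $X$. Define a
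second limit graph $G'$ with classes $Y,Z$ and color set $X$: if $xy$ has color
$z$ in $G$, then $yz$ has color $x$ in $G'$. Let $E'$ be its edge set, put
$W'=\overline{1_{E'}}$, and let $\rho_x(y)$ be the color of $xy$ in $G$. Writing
$N(x)$ for the neighborhood of $x$ in $G$, we have
$$\mu(\Hom(H,G))=\int_X\int_{N(x)^k}\prod_{i\to j}1_{E'}(y_i,\rho_x(y_j))
\,dy_1\cdots dy_k\,dx .$$
Any two of the variables $y_i$ occur together in at most one factor. So for fixed
$x$ we can replace the factors $1_{E'}$ by $W'$ one at a time, using (\ref{proj}).
Lemma \ref{tothick} for $G'$ shows that the inner integral is then positive for
almost every $x$ with $\mu(N(x))>0$. Thus $\mu(\Hom(H,G))>0$ for every such limit
graph, and $H$ is abundant.
\end{proof}

\section{Proof of Propositions \ref{shared} and \ref{seven}}

\begin{proof}[Proof of Proposition \ref{shared}]
Let $A=\FF_2^q$. For $\tau,t\in A$ choose a linear map $L_{\tau,t}:A\to\FF_2$,
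with $L_{\tau,t}(\tau+t)=1$ if $\tau\ne t$. Let $X,Y,Z$ be copies of
$A\times\FF_2^A$, and write their elements as $x=(t_x,w_x)$, where
$w_x:A\to\FF_2$. Put $N=|A|2^{|A|}$ and $n=2N$.

For $x\in X$ and $y\in Y$ let $t=t_x+t_y$. Join $x$ and $y$ if $w_x(t)=w_y(t)=0$,
and give this edge the color $(t,w)$, where
$$w(\tau)=w_x(\tau)+w_y(\tau)+L_{\tau,t}(t_x)\qquad(\tau\in A).$$
There are $N^2/4$ edges. A color and one end determine first the $t$-coordinate of
the other end and then its $w$-coordinate. So the coloring is proper.

Consider a copy of $H^*$, and denote the images of its colors again by $a,b,c$.
Suppose that $t_a\ne t_b$. Put $L=L_{t_a,t_b}$ and $\eps=w_b(t_a)$. If $xy$ is the
middle edge of an $aba$ path, with $x\in X$, then both $x$ and $y$ meet the color
$a$. Hence $w_x(t_a)=w_y(t_a)=0$, and the rule for the color of $xy$ gives
$L(t_x)=\eps$. As $L(t_a)=L(t_b)+1$, the values $L(t_v)$ on the vertices $v$ of
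every $aba$ path are as follows.
$$\begin{array}{l|cc}
 & v\in X & v\in Y\\ \hline
\mbox{inner vertex} & \eps & \eps+L(t_b)\\
\mbox{end vertex} & \eps+1 & \eps+L(t_b)+1
\end{array}$$
The $c$-edge between two inner vertices gives $L(t_c)=L(t_b)$. The other $c$-edge
gives $L(t_c)=L(t_b)+1$. This contradiction shows that every copy has $t_a=t_b$.
Hence there are at most $n^2N^3/|A|=O(n^5/\log n)$ copies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seven}]
The construction relies on the near-orthogonality of typical vectors in high
dimension. For a different use of this in Ruzsa--Szemer\'edi type problems see
\cite{GJ}.

In a tripartite linear system with classes $X,Y,Z$, an {\em $X$-square} is an
ordered pair of triples $(x,y,z)$, $(x,y',z')$, possibly equal, such that the
pairs $yz'$ and $y'z$ are also covered by triples. Define $Y$-squares and
$Z$-squares similarly. If the classes have size $N$, there are at most $N^3$
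squares of each kind.

Four triples on at most seven points meet each class in at least two points, since
otherwise they would span nine points. So they meet two of the classes, say $Y$
and $Z$, in exactly two points each, and they cover all four pairs between these
points. Two of the triples share their point in $X$. These two form an $X$-square,
which determines all four triples. It is therefore enough to bound the number of
squares.

\medskip\noindent
{\em Few $X$-squares.} Let $q$ be large and even. Put $N=2^q$, let $Y$ and $Z$ be
copies of $\{-1,1\}^q$, and let $|X|=N$. For even $r$ let ${\cal R}_r$ be the set
of signed permutation matrices $R$ for which $R+R^T$ is twice the projection onto
a set $I$ of $r$ coordinates. Such a matrix is obtained by fixing the coordinates
in $I$, pairing the others, and acting on each pair by $(u,v)\mapsto(v,-u)$. For
$y,y'\in\{-1,1\}^q$ we have
\begin{equation}\label{anti}
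\langle y,Ry'\rangle+\langle y',Ry\rangle=2\sum_{i\in I}y_iy_i',
\qquad\mbox{and so}\qquad\langle y,Ry\rangle=r .
\end{equation}
Independently for each $x\in X$, choose a uniformly random even
$r\in[\sqrt q,2\sqrt q]$ and then a uniformly random $R_x\in{\cal R}_r$.

The group of signed permutation matrices preserves ${\cal R}_r$ under conjugation,
and it is transitive on the pairs $(y,z)$ with $\langle y,z\rangle=r$. Given $r$,
the vector $R_xy$ is therefore uniform among the $z$ with $\langle y,z\rangle=r$.
There are at most $\binom q{q/2}\le N/\sqrt q$ such vectors, and at most $\sqrt q$
values of $r$. Consequently, whenever $\sqrt q\le\langle y,z\rangle\le2\sqrt q$,
we have $\Pr(R_xy=z)\ge1/N$, and with probability at least $1-1/e$ some $x$
satisfies $R_xy=z$. By the central limit theorem, more than $N^2/8$ pairs $(y,z)$
have their inner product in this range.

So we can fix the matrices in such a way that at least $N^2/13$ pairs have the
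form $(y,R_xy)$. For each such pair keep one triple $(x,y,R_xy)$. The resulting
system $T$ is linear, because each $R_x$ is a bijection.

Every covered pair in $Y\times Z$ has inner product at least $\sqrt q$. By
(\ref{anti}), an $X$-square on $x,y,y'$ satisfies
$\sum_{i\in I}y_iy_i'\ge\sqrt q$, where $I$ is the set belonging to $R_x$. Since
$|I|\le2\sqrt q$, Hoeffding's inequality shows that for each $x$ this holds for at
most $N^2e^{-\sqrt q/4}$ pairs $(y,y')$. Thus $T$ has at most $N^3e^{-\sqrt q/4}$
$X$-squares.

\medskip\noindent
{\em Few squares of all kinds.} Take $T$ and the two systems obtained from it by
permuting the classes cyclically, and form their coordinatewise product. This is a
linear tripartite system with classes of size $N^3$ and at least $13^{-3}N^6$
triples. A square in the product consists of one square of the same kind in each
factor. For each kind, one of the factors has at most $N^3e^{-\sqrt q/4}$ squares.
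So the product has at most $3N^9e^{-\sqrt q/4}$ squares in total.

Given $n$, take the largest even $q$ with $3N^3\le n$, and add isolated points.
Then $3N^3>n/64$ and $q=\Theta(\log n)$, which gives the stated bounds.
\end{proof}

\end{document}
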